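\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\def\C{\mathbb C}
\def\sL{\mathcal L}
\def\Real{\mathrm{Re}\,}
\def\qed{\hfill$\Box$\par\medskip}

\title{Positive braids and the zeros of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liechti conjectured that the zeros of the Alexander polynomial of a positive braid link have real part at most one. We disprove this. The zeros for positive braid knots are dense in the region $|1+t|^2\le 4|t|$, and this region is exactly the limit set for highly twisted positive braids. For each number of strands we find the optimal bound on the modulus of the zeros and on the dilatation of the monodromy. These bounds increase to $3+2\sqrt2$. We also show that $1$ is the only positive real number at which the zeros accumulate.
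\end{abstract}

\section{Introduction}

Let $\beta$ be a {\it positive braid} on $n$ strands, by which we mean a word in the Artin generators $\sigma_1,\dots,\sigma_{n-1}$ that uses every generator and no inverses. Its closure is a fibered link, whose fiber is a plumbing of positive Hopf bands \cite{Stallings}. Write $\Delta_\beta(t)$ for its one-variable Alexander polynomial, normalized to be the characteristic polynomial of the monodromy on first homology. The zeros of $\Delta_\beta$ are symmetric under $t\mapsto 1/t$.

Several results restrict the position of these zeros. More than a quarter of them lie on the unit circle $C$ \cite{GL}. None is a positive real number other than $1$, because the Conway polynomial has non-negative coefficients \cite{Cromwell}. If the Hopf bands are plumbed along a tree, a theorem of A'Campo \cite{ACampo} puts them all on $C$ or on the negative real axis. For Lorenz knots, Dehornoy \cite{Dehornoy} confines them to an annulus depending on the genus and the braid index. For three strands, Dunfield and Tiozzo \cite{DT} find a zero-free region around the origin, and leave the study of more strands open.

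In 2002 Hoste conjectured that for alternating knots the zeros have real part greater than $-1$. Counterexamples were later given by Hirasawa, Ishikawa and Suzuki \cite{HIS}. A counterpart for positive braids was proposed by Liechti (\cite{Liechti}, Section 5).

\begin{conjecture}[Liechti]\label{conj}
If $\beta$ is a positive braid, then all zeros of $\Delta_\beta$ have real part at most $1$, and less than $1$ when the closure of $\beta$ is a knot.
\end{conjecture}

Call $\beta$ {\it $N$-twisted} if it is a product of powers $\sigma_i^a$ with $a\ge N$. Let $Z_N\subset\C$ be the closure of the set of all zeros of all $\Delta_\beta$, where $\beta$ ranges over $N$-twisted positive braids on any number of strands. Thus $Z_1\supset Z_2\supset\cdots$, and $Z_1$ accounts for all positive braids. Put
$$
\sL=\{t\in\C \ :\ |1+t|^2\le 4|t|\}.
$$
Using a family of braids introduced in Section~\ref{braid-section}, we determine the limit of the sets $Z_N$.

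\begin{theorem}\label{main-theorem}
We have $\bigcap_{N\ge1}Z_N=\sL$. Moreover, for each $N$, every point of $\sL$ is a limit of zeros of Alexander polynomials of knots that are closures of $N$-twisted positive braids.
\end{theorem}

The region $\sL$ contains the point $(3+i\sqrt7)/2$, so Conjecture~\ref{conj} is false. Few strands are needed.

\begin{theorem}\label{strands-theorem}
For every $n\ge6$ there is a positive braid $\beta$ on $n$ strands such that $\Delta_\beta$ has a zero with real part greater than $1$. For $n\ge9$ the closure of $\beta$ can be taken to be a knot.
\end{theorem}

An explicit counterexample is the knot obtained by closing $(\sigma_1^7\sigma_2^7\cdots\sigma_{11}^7)^{25}$. The reflected region $-\sL$ has appeared before: Koseleff and Pecker \cite{KP} and Stoimenow \cite{Stoimenow} show that it contains the zeros for all two-bridge links.

In Section~\ref{zeros-section} we prove Theorem~\ref{main-theorem}, and then look for restrictions that do hold for every positive braid. Define
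$$
\lambda_n=\left(\cos\frac\pi n+\sqrt{1+\cos^2\frac\pi n}\right)^2 .
$$
These numbers increase from $\lambda_2=1$ and $\lambda_3=(3+\sqrt5)/2$ to the limit $3+2\sqrt2$.

\begin{theorem}\label{annulus-theorem}
If $\beta$ is a positive braid on $n$ strands, then the zeros of $\Delta_\beta$ satisfy $1/\lambda_n\le|t|\le\lambda_n$. For each $n$ this is optimal, even among knots.
\end{theorem}

For real zeros and $n=3$ the same constant occurs in \cite{DT}. The next theorem shows that the zeros stay away from each positive real number other than $1$, uniformly in the length of the braid and the number of strands.

\begin{theorem}\label{axis-theorem}
The only positive real number in $Z_1$ is $1$.
\end{theorem}

Section~\ref{monodromy-section} extends Theorem~\ref{annulus-theorem} from homology to the geometric dilatation of the monodromy. In Section~\ref{example-section} we prove Theorem~\ref{strands-theorem} and verify the explicit counterexample.

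\section{Twisted positive braids.}\label{braid-section}

We begin by putting the Burau representation in a symmetric form. For $x=(x_1,\dots,x_{n-1})\in\C^{n-1}$ we always set $x_0=x_n=0$. Given $u,v\in\C$, let $T_i(u,v)$ be the linear map that replaces $x_i$ by
$$
ux_i+v(x_{i-1}+x_{i+1})
$$
and leaves the other coordinates alone. For $t\ne0$, choose $s$ with $s^2=t$, and put
$$
R_i=T_i(-t,s).
$$
The reduced Burau matrix of $\sigma_i$ replaces $y_i$ by $ty_{i-1}-ty_i+y_{i+1}$, and the substitution $y_i=s^ix_i$ turns it into $R_i$. For $\beta=\sigma_{j_1}\cdots\sigma_{j_\ell}$, let $B_\beta=R_{j_1}\cdots R_{j_\ell}$. Burau's formula (\cite{Birman}, Chapter 3) states that, up to sign and a power of $t$,
$$
\det(I-B_\beta)=(1+t+\cdots+t^{n-1})\Delta_\beta(t).
$$
Thus a number $t\notin C\cup\{0\}$ is a zero of $\Delta_\beta$ if and only if $B_\beta$ has a non-zero fixed vector. By induction on $a$,
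\begin{equation}\label{power-eqn}
R_i^a=T_i\big((-t)^a,\,s[a]\big),\qquad\mbox{where}\quad [a]=\frac{1-(-t)^a}{1+t}.
\end{equation}

The maps $T_i(u,v)$ are the steps of the relaxation method for a tridiagonal linear system. The next two lemmas are instances of classical facts about that method, due respectively to Chazan and Miranker \cite{CM} and to Young \cite{Young}. We give the short proofs.

\begin{lemma}\label{contraction-lemma}
Let $\beta=\sigma_{j_1}^{a_1}\cdots\sigma_{j_m}^{a_m}$ be a positive braid on $n$ strands, and let $t$ be a zero of $\Delta_\beta$ with $|t|<1$. Then for some $a\in\{a_1,\dots,a_m\}$,
\begin{equation}\label{contraction-eqn}
|t|^a+2\cos(\pi/n)\,|t|^{1/2}\,\big|[a]\big|\ \ge\ 1 .
\end{equation}
\end{lemma}

\noindent{Proof.} Let $\kappa$ be the largest value of the left side, and suppose $\kappa<1$. The numbers $p_i=\sin(\pi i/n)$ satisfy $p_{i-1}+p_{i+1}=2\cos(\pi/n)p_i$. Use the norm $\|x\|=\max_{0<i<n}|x_i|/p_i$. By (\ref{power-eqn}), a factor $R_i^a$ of $B_\beta$ gives the $i$th coordinate a value of modulus at most $\kappa p_i\|x\|$. In particular, it does not increase the norm. Every generator occurs in $\beta$, so every coordinate is replaced at least once. Hence $\|B_\beta x\|\le\kappa\|x\|$, and $B_\beta$ has no non-zero fixed vector. \qed

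\begin{lemma}\label{Young-lemma}
A number $\zeta$ is an eigenvalue of $G=T_1(u,v)\cdots T_{n-1}(u,v)$ if and only if
$$
(\zeta-u)^2=4\cos^2(\pi j/n)\,\zeta v^2
$$
for some $j$ with $1\le j\le n-1$.
\end{lemma}

\noindent{Proof.} If $y=Gx$, then $y_i=ux_i+v(x_{i-1}+y_{i+1})$. Thus $(I-vU)G=uI+vL$, where $U$ and $L$ are the upper and lower shift matrices. It follows that
$$
\det(\zeta I-G)=\det\big((\zeta-u)I-\zeta vU-vL\big).
$$
The determinant of a tridiagonal matrix depends on opposite off-diagonal entries only through their product. We may therefore replace both $\zeta v$ and $v$ by $\zeta^{1/2}v$. The eigenvalues of $U+L$ are the numbers $2\cos(\pi j/n)$, so
$$
\det(\zeta I-G)=\prod_{j=1}^{n-1}\big(\zeta-u-2\zeta^{1/2}v\cos(\pi j/n)\big).
$$
Replacing $j$ by $n-j$ changes the sign of the cosine, and the lemma follows. \qed

Our examples are the braids
$$
\beta_{n,a,k}=(\sigma_1^a\sigma_2^a\cdots\sigma_{n-1}^a)^k .
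$$
When $a$ is odd and $\gcd(n,k)=1$, the underlying permutation is an $n$-cycle, so the closure is a knot. Increasing $a$ plumbs further Hopf bands onto the fiber in each twist region.

\begin{proposition}\label{Q-proposition}
Let $\gamma=4\cos^2(\pi j/n)$ with $1\le j\le n-1$, and let $\zeta^k=1$. Then every root $t\notin C\cup\{0\}$ of
\begin{equation}\label{Q-eqn}
Q_a(t)=(1+t)^2\big(\zeta-(-t)^a\big)^2-\gamma\zeta t\big(1-(-t)^a\big)^2
\end{equation}
is a zero of the Alexander polynomial of $\beta_{n,a,k}$.
\end{proposition}

\noindent{Proof.} Apply Lemma~\ref{Young-lemma} with $u=(-t)^a$ and $v=s[a]$. It shows that $\zeta$ is an eigenvalue of $G=R_1^a\cdots R_{n-1}^a$. Hence $G^k$ has a non-zero fixed vector. \qed

\section{Location of the zeros.}\label{zeros-section}

This section contains the proofs of Theorems~\ref{main-theorem}, \ref{annulus-theorem} and \ref{axis-theorem}.

\subsection{Limits under twisting.}

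Expanding (\ref{Q-eqn}) gives
$$
Q_a(t)=t^{2a}P(t)-2\zeta(-t)^a\big((1+t)^2-\gamma t\big)+\zeta^2P_*(t),
$$
where
$$
P(t)=(1+t)^2-\gamma\zeta t,\qquad P_*(t)=(1+t)^2-\gamma\overline\zeta t .
$$
Apart from the middle term, this has the shape of the sequences of Salem \cite{Salem} and Boyd \cite{Boyd}. Hironaka \cite{Hironaka} shows that iterated Hopf plumbing produces such sequences, and uses Rouch\'e's theorem to show that their roots outside $C$ converge to those of $P$. That argument applies here too.

\begin{lemma}\label{Rouche-lemma}
If $P(\alpha)=0$ and $|\alpha|>1$, then each neighborhood of $\alpha$ contains a root of $Q_a$ for all large $a$.
\end{lemma}

\noindent{Proof.} On a small closed disk about $\alpha$, the functions $t^{-2a}Q_a(t)$ converge uniformly to $P(t)$, which does not vanish on the boundary. Apply Rouch\'e's theorem. \qed

Let
$$
w(t)=t+2+\frac1t=\frac{(1+t)^2}{t}.
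$$
This function maps $\{|t|>1\}$ homeomorphically onto the open set $\C\setminus[0,4]$. The roots of $P$ are the solutions of $w(t)=\gamma\zeta$, and $\sL=\{t:|w(t)|\le4\}$.

\begin{proposition}\label{curve-proposition}
Let $1\le j<n/2$ and $N\ge1$. Suppose $|\alpha|>1$ and $|w(\alpha)|=4\cos^2(\pi j/n)$. Then each neighborhood of $\alpha$ contains a zero of the Alexander polynomial of some $\beta_{n,a,k}$ with $a\ge N$ whose closure is a knot.
\end{proposition}

\noindent{Proof.} Put $\gamma=|w(\alpha)|$. The roots of unity of prime order greater than $n$ are dense in $C$. Choose one, say $\zeta$ of order $k$, so close to $w(\alpha)/\gamma$ that $w(t)=\gamma\zeta$ has a solution outside $C$ in the interior of the given neighborhood. Now take $a$ large and odd, and use Lemma~\ref{Rouche-lemma} and Proposition~\ref{Q-proposition}. \qed

\noindent{Proof of Theorem~\ref{main-theorem}.} Let $Z_N'\subset Z_N$ be the closure of the set of zeros coming from knots. The numbers $4\cos^2(\pi j/n)$ are dense in $[0,4]$, so by Proposition~\ref{curve-proposition} the set $Z_N'$ contains every point of $\sL$ outside $C$. Both sets are invariant under $t\mapsto1/t$, so $Z'_N\supset\sL\setminus C$. Every point of $C\setminus\{1\}$ is interior to $\sL$. Since $Z_N'$ is closed, it contains all of $\sL$.

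Conversely, let $t$ be a zero for an $N$-twisted braid, with $|t|<1$. By Lemma~\ref{contraction-lemma},
\begin{equation}\label{twisted-eqn}
|1+t|\ \le\ 2|t|^{1/2}\,\frac{1+|t|^N}{1-|t|^N}.
\end{equation}
By continuity, (\ref{twisted-eqn}) holds at all points of $Z_N$ inside $C$. Letting $N\to\infty$ shows that the points of $\bigcap Z_N$ inside $C$ belong to $\sL$. The same follows by symmetry for the points outside $C$, and $C$ itself is contained in $\sL$. \qed

\subsection{The optimal annulus.}

Write $\gamma_n=4\cos^2(\pi/n)$. The number $\lambda_n\ge1$ is characterized by
\begin{equation}\label{lambda-eqn}
(\lambda_n-1)^2=\gamma_n\lambda_n .
\end{equation}

\noindent{Proof of Theorem~\ref{annulus-theorem}.} Let $t$ be a zero with $|t|<1$. Write $\beta$ with all exponents equal to $1$. Lemma~\ref{contraction-lemma} gives
$$
|t|+(\gamma_n|t|)^{1/2}\ge1 .
$$
The left side increases with $|t|$, and by (\ref{lambda-eqn}) it equals $1$ at $|t|=1/\lambda_n$. This proves the lower bound, and the upper bound follows by symmetry.

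Optimality is trivial for $n=2$. For $n\ge3$, Equation~(\ref{lambda-eqn}) gives $w(-\lambda_n)=-\gamma_n$. By Proposition~\ref{curve-proposition}, the point $-\lambda_n$ is a limit of zeros for knots on $n$ strands. \qed

\subsection{The positive real axis.}

For $0<t<1$, the unreduced Burau matrix of a positive braid is stochastic, as Jones observed \cite{Jones}. We need a consequence of this that survives a small complex perturbation of $t$, however long the braid is. We obtain it from a weighted sum of pairwise distances, which drops at each crossing by an amount proportional to the size of the step. Bounds of this kind on total movement are familiar in the study of averaging systems (see, for example, \cite{Chazelle}).

In the next lemma the matrices $R_i$ are those for $b$ strands, and they act on row vectors from the right. The standard basis vectors are denoted $e_i$.

\begin{lemma}\label{variation-lemma}
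Fix $0<\rho<1$ and $m\ge1$, and let $A=4/(\rho(1-\rho)^3)$. There is a neighborhood $V\subset\{0<|t|<1\}$ of $\rho$ with the following property. Let $t\in V$ and $0<d<b\le2m$, and let $i_1,i_2,\dots$ be any sequence in $\{1,\dots,b-1\}$. Define
$$
\xi^{(0)}=e_d,\qquad \xi^{(r)}=\xi^{(r-1)}R_{i_r},\qquad c_r=\xi^{(r-1)}_{i_r}.
$$
Then $\sum_r|c_r|<\infty$, and
$$
\sum_{r:\,i_r=1}|c_r|\le A\rho^{d/2},\qquad \sum_{r:\,i_r=b-1}|c_r|\le A\rho^{(b-d)/2}.
$$
\end{lemma}

\noindent{Proof.} Choose $V$ so that all $t\in V$ satisfy
\begin{equation}\label{V-eqn}
1-|t|-\frac{|t-\rho|}{\rho^{2m}(1-\rho)}\ge\frac{1-\rho}2
\qquad\mbox{and}\qquad \left(\frac{\rho}{|t|}\right)^m\le2 .
\end{equation}

Passing from $\xi$ to $\xi R_i$ adds $s\xi_i$ to the neighboring coordinates and multiplies $\xi_i$ by $-t$. Put $\delta_k=s^{-k}\xi_k$. The move then adds $\delta_i$ to $\delta_{i+1}$, adds $t\delta_i$ to $\delta_{i-1}$, and multiplies $\delta_i$ by $-t$. Choose $z_1,\dots,z_b$ with $z_{k+1}-z_k=\delta_k$. In these coordinates the move is
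$$
(z_i,\ z_{i+1})\ \longmapsto\ (z_i+t\delta_i,\ z_i),
$$
with the other $z_k$ fixed. Consider
$$
\Phi=\sum_{1\le k<l\le b}\rho^{k+l}|z_k-z_l| .
$$

The term of $\Phi$ indexed by $\{i,i+1\}$ decreases by $\rho^{2i+1}(1-|t|)|\delta_i|$. For $k\ne i,i+1$, the triangle inequality gives
$$
|z_i+t\delta_i-z_k|\le(1-\rho)|z_i-z_k|+\rho|z_{i+1}-z_k|+|t-\rho||\delta_i| .
$$
After the move, the two terms indexed by $\{i,k\}$ and $\{i+1,k\}$ therefore add up to
\begin{eqnarray*}
\lefteqn{\rho^{i+k}\big(|z_i+t\delta_i-z_k|+\rho|z_i-z_k|\big)}\\
&\le&\rho^{i+k}\big(|z_i-z_k|+\rho|z_{i+1}-z_k|\big)+\rho^{i+k}|t-\rho||\delta_i| .
\end{eqnarray*}
The first summand on the right is their sum before the move. All remaining terms are unchanged. Summing over $k$ and using (\ref{V-eqn}), we find that $\Phi$ decreases by at least
$$
\rho^{2i+1}|\delta_i|\left(1-|t|-\frac{|t-\rho|}{\rho^i(1-\rho)}\right)\ \ge\ \frac{1-\rho}2\,\rho^{2i+1}|\xi_i| ,
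$$
where we used $|s|<1$ to replace $|\delta_i|$ by $|\xi_i|$.

For $\xi^{(0)}$ we may take $z_k=0$ for $k\le d$ and $z_k=s^{-d}$ for $k>d$. By (\ref{V-eqn}) we have $|s|^{-d}\le2\rho^{-d/2}$, so initially
$$
\Phi\ \le\ |s|^{-d}\,\frac{\rho}{1-\rho}\,\frac{\rho^{d+1}}{1-\rho}\ \le\ \frac{2\rho^{2+d/2}}{(1-\rho)^2}.
$$
Since $\Phi$ is never negative, it follows that
$$
\sum_r\rho^{2i_r+1}|c_r|\le\frac{4\rho^{2+d/2}}{(1-\rho)^3}.
$$
This gives the convergence and the first bound. The second bound follows from the first, because reversing the order of the coordinates exchanges $R_i$ and $R_{b-i}$. \qed

The neighborhood $V$ shrinks as $m$ grows. To remove the dependence on the number of strands, we apply the lemma only to a window of bounded width around the place where a fixed vector is largest.

\medskip
\noindent{Proof of Theorem~\ref{axis-theorem}.} We have $1\in\sL\subset Z_1$. By symmetry it remains to show that no $\rho\in(0,1)$ lies in $Z_1$. Choose $m$ with $2A\rho^{m/2}<1$, and take $V$ from Lemma~\ref{variation-lemma}. Suppose $t\in V$ is a zero for a positive braid $\beta=\sigma_{j_1}\cdots\sigma_{j_\ell}$ on $n$ strands.

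Let $x^{(0)}\ne0$ be fixed by $B_\beta$. Extend the sequence $j_r$ periodically, and define $x^{(r)}$ by
$$
x^{(r-1)}=R_{j_r}x^{(r)} .
$$
The $R_i$ are invertible, so this sequence is well defined and has period $\ell$. Let $M>0$ be the maximum of $|x^{(r)}_i|$ over all $r$ and $i$. After a cyclic rotation of $\beta$, we may assume that $M=|x^{(0)}_j|$ for some $j$. Put
$$
p=\max(0,j-m),\quad q=\min(n,j+m),\quad b=q-p,\quad d=j-p,
$$
and let $y^{(r)}\in\C^{b-1}$ be the column vector with entries $x^{(r)}_{p+1},\dots,x^{(r)}_{q-1}$.

Call $r$ {\it active} if $p<j_r<q$, and in that case put $i_r=j_r-p$. If $r$ is not active, then $y^{(r-1)}=y^{(r)}$. If it is active, then in terms of the matrices for $b$ strands,
$$
y^{(r-1)}=R_{i_r}y^{(r)}+s\,g_r\,e_{i_r},\qquad
g_r=\mathbf 1_{\{i_r=1\}}\,x^{(r)}_p+\mathbf 1_{\{i_r=b-1\}}\,x^{(r)}_q .
$$
Start from $\xi^{(0)}=e_d$. Define $\xi^{(r)}$ and $c_r$ as in Lemma~\ref{variation-lemma} for active $r$, and put $\xi^{(r)}=\xi^{(r-1)}$ otherwise. The products $\xi^{(r)}y^{(r)}$ telescope, and for every $T$ we obtain
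\begin{equation}\label{telescope-eqn}
x^{(0)}_j=\xi^{(T)}y^{(T)}+s\sum_{r\le T,\ r\ \mathrm{active}}c_r\,g_r .
\end{equation}

Since $\sum|c_r|<\infty$, the vectors $\xi^{(r)}$ converge. Each $i\in\{1,\dots,b-1\}$ equals $i_r$ for infinitely many $r$, and along these $r$ we have $\xi^{(r-1)}_i=c_r\to0$. So the limit is zero, and the first term on the right of (\ref{telescope-eqn}) tends to zero.

If $p=0$, then all $x^{(r)}_p$ vanish. Otherwise $d=m$, and by Lemma~\ref{variation-lemma} the terms involving $x_p^{(r)}$ contribute at most $A\rho^{m/2}M$. In the same way, either $q=n$ and all $x^{(r)}_q$ vanish, or $b-d=m$ and they contribute at most $A\rho^{m/2}M$. Therefore $M\le2A\rho^{m/2}M<M$, which is absurd. \qed

\section{Growth rate of the monodromy.}\label{monodromy-section}

Let $\Sigma$ be the fiber surface of the closure of $\beta$, and let $h$ be the monodromy. For a closed curve $c$ on $\Sigma$, let $|c|$ be the least length of a curve freely homotopic to $c$, in some fixed metric. Set
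$$
\Lambda(\beta)=\sup_c\ \limsup_{k\to\infty}|h^k(c)|^{1/k}.
$$
When $h$ is pseudo-Anosov this is its dilatation \cite{FLP}. It is always at least the modulus of every zero of $\Delta_\beta$, and it can be larger. The optimal bound is nevertheless the same.

\begin{theorem}\label{dilatation-theorem}
The supremum of $\Lambda(\beta)$ over positive braids on $n$ strands is $\lambda_n$. In particular, the monodromy of a hyperbolic positive braid link has dilatation less than $3+2\sqrt2$.
\end{theorem}

\noindent{Proof.} By Theorem~\ref{annulus-theorem}, we need only show that $\Lambda(\beta)\le\lambda_n$.

The surface $\Sigma$ consists of disks $D_1,\dots,D_n$, with one half-twisted band from $D_i$ to $D_{i+1}$ for each letter $\sigma_i$. It deformation retracts to a graph with a vertex $v_i$ at the center of $D_i$ and one edge through each band. Say that an edge joining $v_i$ to $v_{i+1}$ has {\it type} $i$. Let $\Sigma_i$ be the union of $D_i$, $D_{i+1}$ and the $m_i$ bands between them. This is the fiber of the torus link $T(2,m_i)$. Let $h_i$ be its monodromy, extended to $\Sigma$ by the identity. Since $\Sigma$ is the Murasugi sum of the $\Sigma_i$ along the disks, $h$ is conjugate to $h_1\cdots h_{n-1}$ \cite{Stallings,Gabai}.

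We use the standard description of the monodromy of a torus link, which comes from the circle action preserving the link (\cite{Milnor}, Section 9). Outside a collar of $\partial\Sigma_i$, the map $h_i$ agrees with a periodic map that exchanges $v_i$ and $v_{i+1}$ and cyclically permutes the edges of type $i$. This periodic map advances each boundary point along $\partial\Sigma_i$ past one band. On the collar, $h_i$ interpolates between that rotation and the identity.

An edge $e$ of type $i\pm1$ crosses the collar once and then runs to $v_i$ or $v_{i+1}$. Its image follows the boundary past one band and then runs to the other of these two vertices. So $h_i(e)$ is homotopic, with endpoints fixed, to $e$ followed by one edge of type $i$. Edges of type $k$ with $|k-i|\ge2$ are fixed.

Suppose a closed edge path has $x_k$ edges of type $k$, for $1\le k\le n-1$. We have shown that its image under $h_i$ is homotopic to a closed edge path whose edge counts are given by $T_i(1,1)x$. Hence $\Lambda(\beta)$ is at most the spectral radius of $T_1(1,1)\cdots T_{n-1}(1,1)$. By Lemma~\ref{Young-lemma}, each eigenvalue $\zeta$ of this matrix satisfies $(\zeta-1)^2=\gamma\zeta$ for some $\gamma\in[0,\gamma_n]$. By (\ref{lambda-eqn}), it lies in $[1/\lambda_n,\lambda_n]$. \qed

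\section{Families of counterexamples.}\label{example-section}

We first treat knots. Suppose $\gamma_n>2$, and take $\alpha$ with
$$
|\alpha|=\frac{\gamma_n}2,\qquad \Real\alpha=\frac{\gamma_n^2}8-\frac12 .
$$
Then $|1+\alpha|^2=\gamma_n|\alpha|$, so by Proposition~\ref{curve-proposition} the point $\alpha$ is a limit of zeros for knots on $n$ strands. Its real part exceeds $1$ exactly when $\gamma_n>2\sqrt3$, that is, when $n\ge9$. This proves the second assertion of Theorem~\ref{strands-theorem}. Some approximate values are listed below.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\gamma_n$ & $\Real\alpha$ & $\lambda_n$\\
\hline
6 & 3 & 0.625 & 4.791\\
\hline
9 & 3.532 & 1.059 & 5.345\\
\hline
12 & 3.732 & 1.241 & 5.552\\
\hline
$\infty$ & 4 & 1.5 & 5.828\\
\hline
\end{tabular}
\end{center}

The convergence is fast enough to check an example by hand.

\begin{proposition}
For every odd $a\ge7$, the closure of $(\sigma_1^a\cdots\sigma_{11}^a)^{25}$ is a knot whose Alexander polynomial has a zero with real part greater than $1.03$.
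\end{proposition}

\noindent{Proof.} Take $\gamma=\gamma_{12}=2+\sqrt3$ and $\zeta=e^{2\pi i/25}$. The quadratic equation $w(t)=\gamma\zeta$ has the root
$$
\alpha=1.239\ldots+1.330\ldots i,
$$
and $|\alpha|>1.8$. On the disk $|t-\alpha|\le0.2$ we have $|t|>1.6$ and $\Real t>1.03$. There the equation $Q_a(t)=0$ is equivalent to
$$
w(t)-w(\alpha)=\gamma\zeta(2\epsilon+\epsilon^2),\qquad\mbox{where}\quad \epsilon=\frac{1-\zeta}{\zeta-(-t)^a}.
$$
Since $|\epsilon|<(2\pi/25)/(1.6^7-1)<0.01$, the right side has modulus less than $0.08$. On the boundary of the disk,
$$
|w(t)-w(\alpha)|=|t-\alpha|\left|1-\frac1{t\alpha}\right|>0.2\left(1-\frac1{2.88}\right)>0.13 .
$$
By Rouch\'e's theorem $Q_a$ has a root in the disk. Now apply Proposition~\ref{Q-proposition}. \qed

The pure braids $\beta_{n,2,k}$ give counterexamples on fewer strands, and they have zeros outside $\sL$. For $R>1$, let
$$
E_R=\left\{x+iy\ :\ \frac{x^2}{(R+1/R)^2}+\frac{y^2}{(R-1/R)^2}\le1\right\}.
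$$
This is the set of values $\eta+1/\eta$ with $1/R\le|\eta|\le R$.

\begin{proposition}\label{pure-proposition}
Let $W(t)=2+\gamma_n(t-2+1/t)$. Suppose $\Real\alpha\ge1$, $R=|\alpha|^2>1$ and $W(\alpha)\notin E_R$. Then for some $k$ the Alexander polynomial of $\beta_{n,2,k}$ has a zero with real part greater than $\Real\alpha$.
\end{proposition}

\noindent{Proof.} For $a=2$ and $\gamma=\gamma_n$, dividing (\ref{Q-eqn}) by $(1+t)^2$ gives
$$
F(t,\zeta)=(\zeta-t^2)^2-\gamma_n\zeta t(1-t)^2 .
$$
For fixed $t\ne0$, the roots of $F$ are $\zeta=t^2\eta$, where $\eta+1/\eta=W(t)$. Let $\mu(t)$ be the smaller of their moduli. It is continuous, and the hypothesis says that $\mu(\alpha)<1$. For real $t>1$,
$$
2\le W(t)<2+(t+2+1/t)(t-2+1/t)=t^2+t^{-2},
$$
and so $\mu(t)>1$. The half-plane $\Real t>\Real\alpha$ is connected, and it contains both real points and points near $\alpha$. It therefore contains a point $t_0$ with $F(t_0,\zeta_0)=0$ for some $\zeta_0\in C$. The polynomial $F$ is monic in $t$, so its roots depend continuously on $\zeta$. Replace $\zeta_0$ by a nearby root of unity, and apply Proposition~\ref{Q-proposition}. \qed

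Take $\alpha=1+i\sqrt3$, so that $R=4$. If $n\ge6$, then $\gamma_n\ge3$, and the imaginary part of $W(\alpha)$ is at least $9\sqrt3/4>15/4$. Thus $W(\alpha)\notin E_4$, which completes the proof of Theorem~\ref{strands-theorem}.

\begin{corollary}
The supremum $X$ of the real parts of the zeros of $\Delta_\beta$, over all positive braids $\beta$, satisfies
$$
\frac{15}{8}<X<3+2\sqrt2 .
$$
\end{corollary}

\noindent{Proof.} The upper bound follows from Theorems~\ref{annulus-theorem} and \ref{axis-theorem}, since $Z_1$ is compact. For the lower bound, take $\Real\alpha=15/8$ and $|\alpha|^2=6$. As $n\to\infty$, the quadratic form defining $E_6$, evaluated at $W(\alpha)$, tends to
$$
\left(\frac{33}{74}\right)^2+\frac{159}{196}>1 .
$$
So Proposition~\ref{pure-proposition} applies for large $n$. \qed

We have not determined the set $Z_1$ itself, and our examples do not reach below six strands.

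\begin{question}
What is the value of $X$? What is the least number of strands on which Conjecture~\ref{conj} fails?
\end{question}

\end{document}
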